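\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{concl}[theorem]{Conclusion}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{qst}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mck}{\mathcal{K}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\trv}{\mathbf{t}}
\newcommand{\vc}{\operatorname{VC}}
\newcommand{\ldim}{\operatorname{Ldim}}
\newcommand{\err}{\operatorname{err}}

\title[Stability and universality of $\epsilon$-saturations]{Stability and universality \\ of $\epsilon$-saturations}
\author{Claude}
\date{Autonomous unpublished manuscript}

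\begin{document}

\begin{abstract}
The $\epsilon$-saturation of a graph or hypothesis class is obtained by repeatedly adjoining the outcomes of nearly unanimous votes. We locate, up to a constant factor, the value of $\epsilon$ at which this operation stops preserving stability of graphs, and we show that past this value it is universal. If a graph has VC dimension $d$ and $\epsilon\le c/d$, saturation multiplies its VC and Littlestone dimensions by at most $8$. On the other hand, for each fixed $\epsilon\le 1/6$ and every $d$, there is a graph of Littlestone dimension $O(1/\epsilon)$ whose saturation contains all finite graphs of VC dimension $d$, yet has VC dimension only $O(d+1/\epsilon)$. The same holds for hypothesis classes. In particular, voting can create order without creating independence. This answers two questions of Malliaris, Medrano Mart\'in del Campo and Moran.
\end{abstract}

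\setcounter{tocdepth}{1}
\maketitle

\section{Introduction}

Two dividing lines are shared by model theory and learning theory. Finite Littlestone dimension corresponds to stability and to online learning. Finite VC dimension corresponds to the absence of the independence property and to PAC learning. In both subjects one often enlarges a structure by ``virtual elements,'' the majority opinions of sets whose members almost always agree. This paper asks where the enlarged structure lies, relative to the two lines, once the process has been run to completion.

The completed structure is the \emph{$\eps$-saturation}, introduced by Malliaris, Medrano Mart\'in del Campo and Moran \cite{MMM} and built from the good and excellent sets of Malliaris and Shelah \cite{MS}. Write $\ell$ for Littlestone dimension and $d$ for VC dimension. It is shown in \cite{MMM} that the saturation of a Littlestone class is Littlestone when $\eps\le c/d$, and may have infinite VC dimension when $\eps>1/(d+1)$. In a graph each new vertex is also a new question to vote on, and there stability was obtained only for $\eps<2^{-\ell-1}$. Two of the questions closing that paper are the following.
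\begin{itemize}
\item Does a bound on $\eps$ in terms of $d$ alone keep the saturation of a stable graph stable?
\item Can the saturation of a Littlestone class have infinite Littlestone dimension and finite VC dimension?
\end{itemize}

Both answers are yes. Theorem \ref{t:stable} says that for $\eps\le c/d$, the saturation of a graph has VC dimension at most $8d$ and Littlestone dimension at most $8\ell$. The range of $\eps$ is best possible up to the constant $c$. For the second question we prove a universality theorem. Fix $\eps\le1/6$ and any $d$. Theorem \ref{t:classes} gives a family of sets of size at most $2/\eps$ whose saturation contains \emph{every} finite class of VC dimension $d$, while having VC dimension $O(d+1/\eps)$. Theorem \ref{t:graphs} is the parallel statement for graphs and induced subgraphs. Thus all the finite complexity allowed by a bound on VC dimension already occurs in saturations of very simple stable objects.

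Besides \cite{MMM}, the closest earlier work is that of Malliaris and Moran \cite{MM}, who used regret bounds to control one round of majority votes. Our count of branches in \S\ref{s:stable} is in that spirit and uses the experts of Ben-David, P\'al and Shalev-Shwartz \cite{BPS}. Passing from a vote to one of its voters by a union bound, and then applying the $\eps$-net theorem, is the method of \cite{MMM}. The link between near-unanimity and constraints of bounded arity goes back to Baker and Pixley \cite{BP}. The new ingredients are a multiplicative bound on how far an old vote can deteriorate as vertices are added (Claim \ref{c:persist}), and a system of markers which permits the votes we want and confines the outcomes of all others (\S\ref{s:classes}). We do not determine the exact critical constant for graphs, and our constructions do not cover $\eps>1/6$.

\tableofcontents

\section{Notation}

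\begin{itemize}
\item A class $\mch$ is a family of subsets of a set $X$, identified with their characteristic functions. A \emph{piece} of $\mch$ is the restriction of a subfamily to a subset of $X$.
\item A graph $G=(V,E)$ has a symmetric edge relation $E:V\times V\to\{0,1\}$. As in the construction of \cite{MMM}, loops are allowed. The dimensions of $G$ are those of its class of neighborhoods. Vertices $v,w$ \emph{agree} on $u$ if $E(v,u)=E(w,u)$.
\item $\vc(\mch)$ is the supremum of the sizes of finite sets on which $\mch$ realizes all patterns. $\vc^*(\mch)$ is the same quantity with points and sets exchanged.
\item $\ldim(\mch)$ is the supremum of those $N$ for which there are points $y_\nu$ ($\nu\in\{0,1\}^{<N}$) and $h_\sigma\in\mch$ ($\sigma\in\{0,1\}^N$) with $h_\sigma(y_{\sigma\restriction i})=\sigma(i)$ for all $i<N$. When it is finite, a class is \emph{Littlestone} and a graph is \emph{stable}.
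\item A \emph{measure} is a finitely supported probability measure.
\item $\Phi(n,m)=\sum_{i\le m}\binom ni$. Constants in $O(\cdot)$ are absolute.
\end{itemize}

\section{Preliminaries: votes, saturation, descent}

\begin{defn}[\cite{MMM}]
Let $0<\eps<1/2$. A measure $\mu$ on a class $\mch$ is \emph{$\eps$-good} if there is $f\subseteq X$, its \emph{majority}, with $\mu\{h:h(x)\ne f(x)\}\le\eps$ for all $x\in X$. Put $\mch_0=\mch$, let $\mch_{n+1}\supseteq\mch_n$ consist of the majorities of $\eps$-good measures on $\mch_n$, and let $\mch_\infty=\mch_\infty(\eps)=\bigcup_n\mch_n$.
\end{defn}

\begin{defn}[\cite{MS,MMM}]
Let $0<\eps<1/4$. A measure $\mu$ on the vertices of a graph is \emph{$\eps$-good} if for each vertex $v$ there is $\trv(\mu,v)\in\{0,1\}$ with
\[ \mu\{a:E(a,v)\neq\trv(\mu,v)\}\le\eps. \]
It is \emph{$\eps$-excellent} if also, for each $\eps$-good $\nu$, there is $\trv(\mu,\nu)\in\{0,1\}$ with
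\[ \mu\{a:\trv(\nu,a)\ne\trv(\mu,\nu)\}\le\eps. \]
\end{defn}

If $\mu,\nu$ are both excellent, each of $\trv(\mu,\nu)$ and $\trv(\nu,\mu)$ is within $2\eps<1/2$ of the $\mu\times\nu$-probability of an edge, so they are equal. Nothing below changes if one requires minorities to have weight $<\eps$ instead of $\le\eps$.

\begin{defn}[\cite{MMM}]
Put $G_0=G$. Given $G_n$ on the vertex set $V_n$, form $G_{n+1}$ by adding vertices $b$, each named by an $\eps$-excellent measure $\mu_b$ of $G_n$, with
\[ E(b,v)=\trv(\mu_b,v)\quad(v\in V_n),\qquad E(b,b')=\trv(\mu_b,\mu_{b'}). \]
One representative is added for each function $\trv(\mu,\cdot)$ arising from an excellent measure other than a point mass. The union is $G_\infty=G_\infty(\eps)$, on the vertex set $V_\infty$. The \emph{stage} of $v$ is the least $n$ with $v\in V_n$.
\end{defn}

Our results hold for every choice of representatives. For $b\notin V_0$ and any $v\in V_\infty$ let
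\[ \err(b,v)=\mu_b\{a:E(a,v)\ne E(b,v)\}. \]
Goodness, for vertices older than $b$, and excellence, for those of the same stage, give
\begin{equation}\label{e:star}
\err(b,v)\le\eps\quad\text{whenever the stage of $v$ is at most the stage of $b$.}
\end{equation}

\begin{lemma}[Descent]\label{l:descent}
\begin{enumerate}
\item If $s\eps<1$, then for any $f\in\mch_\infty$ and any set of at most $s$ points, some member of $\mch$ agrees with $f$ on that set.
\item Let $m\le n\le\infty$, $U\subseteq V_\infty$ and $s\delta<1$. Suppose $\err(b,u)\le\delta$ for all $b\in V_n\setminus V_m$ and $u\in U$. Then for any $w\in V_n$ and any $S\subseteq U$ of size at most $s$, some $v\in V_m$ agrees with $w$ on $S$.
\end{enumerate}
By \eqref{e:star}, the hypothesis of $(2)$ always holds for $U=V_m$ and $\delta=\eps$.
\end{lemma}

\begin{proof}
The voters that dissent somewhere on the given set have total weight less than $1$. Pass to one that does not, and repeat. The stage drops each time.
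\end{proof}

We use three standard results.

\begin{fact}[Sauer--Shelah; see \cite{Mat}]\label{f:sauer}
A class of VC dimension at most $m$ has at most $\Phi(n,m)$ traces on $n$ points. Since $\Phi(n,m)\le(en/m)^m$ for $n\ge m\ge1$, an inequality $2^n\le\Phi(n,m)^{O(1)}$ implies $n=O(m)$.
\end{fact}

\begin{fact}[The $\eps$-net theorem; see {\cite[Theorem 10.2.4]{Mat}}]\label{f:net}
There is an integer $C_0\ge1$ with the following property. Let $\mch$ have VC dimension at most $D\ge1$, let $f\subseteq X$ be arbitrary, and let $p$ be a measure on $X$. Then the support of $p$ contains a set of size at most $C_0D$ such that every $h\in\mch$ agreeing with $f$ on this set has $p(h\triangle f)<1/100$.
\end{fact}

This is the usual theorem applied to $\{h\triangle f:h\in\mch\}$, which shatters the same sets as $\mch$.

\begin{fact}[Littlestone \cite{Lit}]\label{f:soa}
If $\ldim(\mch)\le\ell$, some deterministic online prediction rule makes at most $\ell$ mistakes on any sequence of points labeled by a member of $\mch$.
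\end{fact}

\section{Stable graphs for intermediate $\eps$}\label{s:stable}

This section is devoted to the following theorem.

\begin{theorem}\label{t:stable}
Let $c=1/(20C_0)$. Suppose $G$ is a graph with $\vc(G)\le d$, where $d\ge1$, and $0<\eps\le c/d$. Then:
\begin{enumerate}
\item $\vc(G_\infty(\eps))\le 8d$.
\item If $\ldim(G)\le\ell$, where $\ell\ge1$, then $\ldim(G_\infty(\eps))\le8\ell$.
\item $\err(b,w)\le2\eps$ for all $b\in V_\infty\setminus V_0$ and all $w\in V_\infty$. Two vertices which agree on $V_0$ agree on $V_\infty$.
\end{enumerate}
\end{theorem}

\begin{conv}
For this section, $D=8d$ and $s=C_0D+1$. Thus $s\ge D+1$ and $2\eps s<1$.
\end{conv}

The difficulty is that \eqref{e:star} says nothing about vertices born after $b$. These might split $\mu_b$ more and more evenly, and then $b$ could no longer be replaced by one of its voters.\footnote{In \cite[\S 10]{MMM} it is stated that good sets stay $\eps$-good at later stages. Excellence of a new vertex gives a majority among its own voters, whereas what is needed is a majority among the members of the old set. We do not use that statement.} Approximating a late vertex by an early one with respect to $\mu_b$ adds an error of order at least $D\eps$, which is too much by a factor of $D$. The remedy is to approximate with respect to $\mu_b$ \emph{conditioned on the dissenting voters}. The loss is then multiplicative.

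\begin{claim}\label{c:persist}
If $b$ has stage $m\ge1$ and $\vc(G_m)\le D$, then $\err(b,w)\le2\eps$ for every $w\in V_\infty$.
\end{claim}

\begin{proof}
Let $F$ be the set of $a$ in the support of $\mu_b$ with $E(a,w)\ne E(b,w)$. Assume $F\neq\emptyset$, and let $p$ be $\mu_b$ conditioned on $F$. Apply Fact \ref{f:net} to the neighborhoods of $G_m$, the set of neighbors of $w$ in $V_m$, and $p$. This gives $S\subseteq F$ of size at most $C_0D$.

As $S\cup\{b\}\subseteq V_m$ has size at most $s$, descent gives $v\in V_m$ agreeing with $w$ on $S\cup\{b\}$. By the choice of $S$, the set $F'$ of $a\in F$ on which $v$ and $w$ agree has $p(F')>99/100$. For $a\in F'$,
\[ E(a,v)=E(a,w)\ne E(b,w)=E(b,v). \]
So \eqref{e:star} yields $\frac{99}{100}\mu_b(F)\le\mu_b(F')\le\err(b,v)\le\eps$.
\end{proof}

The next two claims end with the same count. If $q\ge1$ and $N=8q+1$, the binary entropy bound for binomial sums gives
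\begin{equation}\label{e:count}
\Phi(N,q)\,\Phi(N,N/25)\le 2^{0.55N}\,2^{0.25N}<2^{N-1}.
\end{equation}

\begin{claim}\label{c:vc}
$\vc(G_n)\le D$ for every $n<\infty$.
\end{claim}

\begin{proof}
We use induction on $n$, the case $n=0$ being given. Let $b\in V_n\setminus V_0$ and $w\in V_n$. Then $\err(b,w)\le2\eps$: by \eqref{e:star} if $b$ has stage $n$, and by Claim \ref{c:persist} and the inductive hypothesis otherwise. Hence descent from $V_n$ to $V_0$ applies with $U=V_n$ and $\delta=2\eps$.

Suppose $G_n$ shatters $\{y_i:i<N\}$, where $N=8d+1\le s$. By descent we may choose the witnesses $x_\sigma$ in $V_0$, so that $E(x_\sigma,y_i)=\sigma(i)$ for $\sigma\in\{0,1\}^N$.

Next we move the $y_i$. Apply Fact \ref{f:net} in $G$, with the uniform measure on the $x_\sigma$, and then descent with $U=V_0$. This gives $y_i'\in V_0$ which disagrees with $y_i$ on less than a $1/100$ fraction of the $x_\sigma$. By Markov's inequality, at least half of all $\sigma$ are within Hamming distance $N/25$ of the pattern $(E(x_\sigma,y'_i))_{i<N}$. These patterns are realized in $G$, so there are at most $\Phi(N,d)$ of them. Thus $2^{N-1}\le\Phi(N,d)\Phi(N,N/25)$, contrary to \eqref{e:count}.
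\end{proof}

It follows that $\vc(G_\infty)\le D$, and that Claim \ref{c:persist} applies to every $b\notin V_0$. So descent from $V_\infty$ to $V_0$ is available on arbitrary sets of $s$ vertices. Together with Fact \ref{f:net}, this gives:
\begin{quote}
$(*)$ For every $w\in V_\infty$ and every measure $p$ on $V_\infty$, some vertex of $V_0$ disagrees with $w$ on a set of $p$-measure less than $1/100$.
\end{quote}

\begin{claim}\label{c:ldim}
If $\ldim(G)\le\ell$ with $\ell\ge1$, then $\ldim(G_\infty)\le8\ell$.
\end{claim}

\begin{proof}
Suppose $G_\infty$ has a tree of height $N=8\ell+1$, with nodes $y_\nu$ and leaves $x_\sigma$. For each $\sigma$, use $(*)$ to choose $x'_\sigma\in V_0$ which disagrees with $x_\sigma$ on $y_{\sigma\restriction i}$ for fewer than $N/100$ values of $i$. Then for each $\nu$, use $(*)$ to choose $y'_\nu\in V_0$ which disagrees with $y_\nu$ on $x'_\sigma$ for less than a $1/100$ fraction of the $\sigma$ extending $\nu$. The set
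\[ R_\sigma=\{i<N:E(x'_\sigma,y'_{\sigma\restriction i})\ne\sigma(i)\} \]
has average size less than $N/50$. So $|R_\sigma|\le N/25$ for at least half of all $\sigma$.

Run the rule of Fact \ref{f:soa} for $G$ on the sequence $(y'_{\sigma\restriction i})_{i<N}$, labeled by the neighborhood of $x'_\sigma$. Let $M_\sigma$ be the set of times at which it errs, so $|M_\sigma|\le\ell$. The pair $(M_\sigma,R_\sigma)$ determines $\sigma$. Indeed, from $\sigma\restriction i$ and the earlier labels we know the next node and the next prediction; then $M_\sigma$ gives the label, and $R_\sigma$ gives $\sigma(i)$. Hence $2^{N-1}\le\Phi(N,\ell)\Phi(N,N/25)$, contrary to \eqref{e:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:stable}]
Only the last sentence of (3) remains. Suppose $w,w'$ agree on $V_m$ and $b$ has stage $m+1$. Since $4\eps<1$, some $a$ in the support of $\mu_b$ agrees with $b$ on both $w$ and $w'$. Then $E(b,w)=E(a,w)=E(a,w')=E(b,w')$. Conclude by induction on $m$.
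\end{proof}

\section{Universality for Littlestone classes}\label{s:classes}

\begin{conv}
In this section and the next, $0<\eps\le1/6$, $k=\lfloor1/\eps\rfloor\ge6$ and $r=\lceil k/2\rceil$. Note that
\[ \frac1{k+1}<\eps,\qquad (k-1)\eps<1,\qquad \max(5,r+1)\le k-1,\qquad k\le 2r. \]
\end{conv}

\begin{theorem}\label{t:classes}
Let $\mcc$ be a nonempty family of finite subsets of $\N$. There is a class $\mch$ on a countable set $X\supseteq\N$ such that:
\begin{enumerate}
\item Each member of $\mch$ has at most $2k$ elements, $\ldim(\mch)\le2k$, and $\vc(\mch)\le k$.
\item Each member of $\mcc$ is the restriction to $\N$ of a member of $\mch_\infty(\eps)$.
\item $\vc(\mch_\infty(\eps))=O(\vc(\mcc)+k)$ and $\vc^*(\mch_\infty(\eps))=O(\vc^*(\mcc)+k)$.
\end{enumerate}
\end{theorem}

Here is the idea for a single long path. A set is the majority of the $k+1$ sets obtained by cutting it into $k+1$ parts and omitting one. So the sets of size at most $k$ generate all intervals of the path. Unfortunately they also generate all other subsets, as in the example of \cite{MMM}. We would like a rule saying ``at most $k$ intervals.'' But descent preserves only rules that can be checked on $k-1$ points, and this is not one of them. We therefore put a marker, in one of two colors, on the right end of each interval, and allow only $r$ markers of each color. These rules can be checked locally. They bound the number of intervals, and they still leave room for the votes we need.

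To obtain all of $\mcc$ at once, we write each member as a path in a directed graph of out-degree at most two. The path of the $i$-th member announces the index $i$ after visiting each of its elements.

\subsection{The construction}
Enumerate $\mcc$ as $\{c_i:i\in\N\}$, with repetitions if necessary. Let
\[ Z=\{y_{j,i}:j,i\in\N\}\cup\{w_{j,i}:j\in c_i\}. \]
Make $Z$ a directed graph with the following arcs:
\begin{itemize}
\item $y_{j,i}\to y_{j,i+1}$ for all $j,i$;
\item $y_{j,i}\to w_{j,i}$ when $j\in c_i$;
\item $w_{j,i}\to y_{j',0}$ when $j'$ is the next element of $c_i$ after $j$.
\end{itemize}
Let $P_i$ be the finite directed path which runs through $y_{j,0},\dots,y_{j,i},w_{j,i}$ for each $j\in c_i$, in increasing order of $j$. Thus
\begin{equation}\label{e:path}
y_{j,l}\in P_i\iff j\in c_i\text{ and }l\le i,\qquad\qquad w_{j,l}\in P_i\iff l=i.
\end{equation}
Identify $j\in\N$ with $y_{j,0}$, so that $P_i\cap\N=c_i$. Order $Z$ by first index, then with the $y$'s before the $w$'s, then by second index. Each $P_i$ is increasing in this order.

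The domain is $X=Z\cup(Z\times\{0,1\})$. We call $(z,t)$ the \emph{marker of color $t$ at $z$}.

\begin{defn}
Let $P$ be one of the $P_i$, or a one-point subset of $Z$, and let $A\subseteq P$. An \emph{end} of $A$ is an element of $A$ whose successor on $P$ does not exist or is not in $A$. A map $\chi$ from the ends of $A$ to $\{0,1\}$ is \emph{admissible} if it takes each value at most $r$ times. For such $\chi$ put
\[ [A,\chi]=A\cup\{(z,\chi(z)):z\text{ an end of }A\}. \]
The class $\mch$ consists of all $[A,\chi]$ with $|A|\le k$.
\end{defn}

In particular, $\mch$ contains $\emptyset$ and all the sets $\{z,(z,t)\}$.

\subsection{What the votes produce}

\begin{claim}\label{c:generate}
If $A\subseteq P_i$ has at most $k$ ends and $\chi$ is admissible, then $[A,\chi]\in\mch_\infty$.
\end{claim}

\begin{proof}
We use induction on $|A|$, and may assume $|A|\ge k+1$. As $A$ is a union of at most $k$ intervals of $P_i$, we can partition it into exactly $k+1$ nonempty intervals $I_0,\dots,I_k$ of $P_i$. Each $A_t=A\setminus I_t$ is a union of $k$ intervals, so has at most $k$ ends.

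The ends of $A_t$ are the ends of $A$ outside $I_t$, together with the predecessor $p_t$ of $\min I_t$ on $P_i$, if this exists and lies in $A$. Let $\chi_t$ agree with $\chi$ on the old ends. If there is a new end $p_t$, there are at most $k-1<2r$ old ones, so some color is used fewer than $r$ times; give it to $p_t$. Then $\chi_t$ is admissible, and $[A_t,\chi_t]\in\mch_\infty$ by induction.

The symmetric difference of $[A_t,\chi_t]$ and $[A,\chi]$ consists of $I_t$, the markers of $[A,\chi]$ at points of $I_t$, and the new marker at $p_t$, if any. The new ends are distinct from each other and are not ends of $A$. So these $k+1$ differences are pairwise disjoint. Hence the uniform measure on the sets $[A_t,\chi_t]$ has minority weight at most $1/(k+1)<\eps$ at every point, and its majority is $[A,\chi]$.
\end{proof}

\subsection{What the votes cannot produce}
Let $\mck$ be the family of finite $f\subseteq X$ satisfying:
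\begin{itemize}
\item[(K1)] If $z\in f\cap Z$, then $f$ contains an out-neighbor of $z$ or a marker at $z$.
\item[(K2)] $f$ contains at most $r$ markers of each color.
\item[(K3)] If $w_{j,i},w_{j',i'}\in f$, then $i=i'$.
\end{itemize}

\begin{claim}\label{c:closed}
$\mch_\infty\subseteq\mck$.
\end{claim}

\begin{proof}
By construction $\mch\subseteq\mck$. A majority of finitely many finite sets is finite. Failures of (K1), (K2) and (K3) are witnessed by the values of $f$ on at most $5$, $r+1$ and $2$ points respectively. Each of these numbers is at most $k-1$, so by descent a failure in $\mch_\infty$ would give one in $\mch$.
\end{proof}

\begin{claim}\label{c:shape}
For each $f\in\mck$ there are $i\in\N$ and sets $U,U'$, each a union of at most $2r$ intervals of $Z$, such that $f\cap Z=(P_i\cap U)\cup U'$.
\end{claim}

\begin{proof}
By (K3), choose $i$ so that every $w$-point of $f$ has second index $i$. Call $z$ \emph{marked} if $f$ contains a marker at $z$. At most $2r$ points are marked.

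Put $U'=(f\cap Z)\setminus P_i$. By \eqref{e:path}, a point of $U'$ has the form $y_{j,l}$ with $j\notin c_i$ or $l>i$. Its only possible out-neighbor in $f$ is therefore $y_{j,l+1}$, which is again outside $P_i$. Split $U'$ into maximal runs $y_{j,l},y_{j,l+1},\dots,y_{j,l'}$. By (K1), each run finishes at a marked point outside $P_i$. So if $m$ is the number of marked points outside $P_i$, there are at most $m$ runs.

Now let $z$ be an unmarked end of $f\cap P_i$. By (K1), $f$ contains an out-neighbor of $z$ other than its successor on $P_i$. This is impossible for $z=w_{j,i}$, and by the choice of $i$ it is impossible for $z=y_{j,l}$ with $l<i$. So $z=y_{j,i}$, and $y_{j,i+1}$ is the first point of a run of $U'$. Hence $f\cap P_i$ has at most $m$ unmarked ends, and at most $2r-m$ marked ones. It is thus a union of at most $2r$ intervals of $P_i$, each of which is the trace on $P_i$ of an interval of $Z$.
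\end{proof}

\begin{claim}\label{c:dims}
$\vc(\mck)=O(\vc(\mcc)+k)$ and $\vc^*(\mck)=O(\vc^*(\mcc)+k)$.
\end{claim}

\begin{proof}
Fix $n$ points of $X$. By \eqref{e:path}, the trace of $P_i$ on them depends only on the trace of $c_i$ on their first indices and the position of $i$ among their second indices. This leaves at most $(2n+1)\Phi(n,\vc(\mcc))$ possibilities. Unions of at most $2r$ intervals have at most $\Phi(n,4r)$ traces, and sets of at most $2r$ markers have at most $\Phi(n,2r)$. So if the $n$ points are shattered, Claim \ref{c:shape} gives
\[ 2^n\le(2n+1)\,\Phi(n,\vc(\mcc))\,\Phi(n,4r)^3. \]

Dually, fix $f_1,\dots,f_n\in\mck$, with data $i_t,U_t,U'_t$ from Claim \ref{c:shape}. The markers have at most $2rn+1$ membership patterns in these sets. The pattern of a point of $Z$ with indices $j,l$ is determined by whether it is a $y$ or a $w$, by the pattern of $j$ in $c_{i_1},\dots,c_{i_n}$, by the position of $l$ among the $i_t$, and by its pattern in at most $4rn$ intervals. So if all patterns occur,
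\[ 2^n\le 2rn+1+2\,\Phi(n,\vc^*(\mcc))\,(2n+1)(8rn+1). \]

Let $m$ be $4r$ plus the relevant dimension of $\mcc$, which we may assume finite. For $n\ge m$ each right-hand side is at most $\Phi(n,m)^{O(1)}$, and Fact \ref{f:sauer} gives $n=O(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:classes}]
Members of $\mch$ have at most $2k$ elements. The nodes on the all-ones branch of a shattered tree are distinct and lie in one member, so $\ldim(\mch)\le2k$. A shattered set contains at most one of $z,(z,0),(z,1)$ for each $z$, since a marker never occurs without its point or with the other marker. It also lies inside a single $[A,\chi]$, so it has size at most $k$. This proves (1). Part (2) is Claim \ref{c:generate} for $A=P_i$, which has at most one end. Part (3) follows from Claims \ref{c:closed} and \ref{c:dims}.
\end{proof}

\section{Universality for stable graphs}\label{s:graphs}

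\begin{theorem}\label{t:graphs}
Let $0<\eps\le1/6$, and let $F$ be a nonempty countable graph in which every vertex has finite degree. There is a countable graph $G$ such that:
\begin{enumerate}
\item $\ldim(G)=O(1/\eps)$.
\item $F$ is isomorphic to an induced subgraph of $G_\infty(\eps)$.
\item $\vc(G_\infty(\eps))=O(\vc(F)+1/\eps)$.
\end{enumerate}
\end{theorem}

Two new issues arise. The votes we want must now be excellent, and the new vertices act as new points, on which we must also keep control. We handle both by showing that the class $\mch$ of \S\ref{s:classes} admits essentially no virtual \emph{points}. This lets us compute the saturation exactly.

Take the vertices of $F$ in $\N$, let $\mcc$ be its family of neighborhoods, and let $(X,\mch)$ be as in \S\ref{s:classes}. Let $X^*=X\cup\{*\}$, where $*$ is a new symbol.

\begin{defn}
For a class $\mca$ on $X$, let $\Gamma(\mca)$ be the graph on $X^*\times\mca$ with edge relation
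\[ \gamma\big((x,f),(x',f')\big)=1\iff x\in f'\text{ or }x'\in f. \]
Put $G=\Gamma(\mch)$.
\end{defn}

\begin{rmk}\label{r:separate}
A pair $(x,f)$, with $x\in X^*$ and $f\subseteq X$, is determined by its $\gamma$-adjacency to the vertices of $G$. The vertices $(x',\emptyset)$ recover $f$, and the vertices $(*,\{z,(z,t)\})$ recover $x$.
\end{rmk}

\begin{claim}\label{c:Gstable}
$\ldim(G)=O(k)$.
\end{claim}

\begin{proof}
Walk down a branch of a shattered tree of height $N$, with leaf $(x,f)$. Maintain a guess $(x_0,f_0)$, initially $(*,\emptyset)$, with $x_0\in\{*,x\}$ and $f_0\subseteq f$. The guess can err at a node $(x',f')$ only by missing an edge. In that case either $x'\in f\setminus f_0$, and we add $x'$ to $f_0$, or else $x_0=*$ and $x\in f'$, and we set $x_0=x$.

There are at most $2k$ errors of the first kind and one of the second. The branch is determined by the levels of the errors, which of them (if any) is of the second kind, and which of the at most $2k$ elements of $f'$ is then chosen. So $2^N\le\Phi(N,2k+1)(2k+1)^2$, whence $N=O(k)$.
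\end{proof}

Call a map $\pi:V_n\to X^*\times\mch_n$ a \emph{chart} if it is onto, is the identity on $V_0$, and satisfies $E(u,v)=\gamma(\pi(u),\pi(v))$ for all $u,v\in V_n$. A chart says that $G_n$ is $\Gamma(\mch_n)$ with some vertices duplicated.

\begin{claim}\label{c:rigid}
Let $\pi$ be a chart on $V_n$, and let $\mu$ be $\eps$-good in $G_n$. There is $q_\mu\in X^*\times\mch_{n+1}$ such that for every $q\in X^*\times\mch_{n+1}$,
\begin{equation}\label{e:rigid}
\mu\{a:\gamma(\pi(a),q)\ne\gamma(q_\mu,q)\}\le4\eps.
\end{equation}
In particular, $\trv(\mu,v)=\gamma(q_\mu,\pi(v))$ for $v\in V_n$.
\end{claim}

\begin{proof}
Write $\pi(a)=(x_a,f_a)$. Goodness against the vertices $(x,\emptyset)$ says that the law of $f_a$ is an $\eps$-good measure on $\mch_n$. Let $f_\mu\in\mch_{n+1}$ be its majority. Let $\lambda$ be the law of $x_a$. Goodness against preimages of the pairs $(*,g)$ gives
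\begin{equation}\label{e:gap}
\lambda(g)\le\eps\quad\text{or}\quad\lambda(g)\ge1-\eps\qquad(g\in\mch_n).
\end{equation}
We will find $x_\mu\in X^*$ such that for each $g\in\mch_{n+1}$, the statements $x_a\in g$ and $x_\mu\in g$ have different truth values with probability at most $3\eps$. Then $q_\mu=(x_\mu,f_\mu)$ satisfies \eqref{e:rigid} by a union bound, and the last sentence follows because $5\eps<1$.

\emph{Case 1: $\lambda([A,\chi])\ge1-\eps$ for some $[A,\chi]\in\mch$.} Delete the elements of $A$ in increasing order, each with its marker if it has one. Deleting the first element creates no new end, so every set obtained is in $\mch$, and the last is $\emptyset$. By \eqref{e:gap}, some deletion removes weight at least $1-2\eps$. Thus $\lambda(\{z,(z,t)\})\ge1-2\eps$ for some $z,t$.

Now apply \eqref{e:gap} to $\{z,(z,1-t)\}$. If this set has weight at least $1-\eps$, then $z$ has weight at least $1-3\eps$. If it has weight at most $\eps$, then $(z,t)$ has weight at least $1-3\eps$. Take this heavy point as $x_\mu$.

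\emph{Case 2: $\lambda(h)\le\eps$ for all $h\in\mch$.} Suppose $m\le n$ and all members of $\mch_m$ have weight at most $\eps$. If $g$ is the majority of an $\eps$-good measure $\rho$ on $\mch_m$, then
\[ (1-\eps)\lambda(g)\le\sum_h\rho(h)\lambda(h)\le\eps. \]
So all members of $\mch_{m+1}$ have weight at most $2\eps$. When $m<n$, \eqref{e:gap} improves this to $\eps$. By induction, all members of $\mch_{n+1}$ have weight at most $2\eps$, and we take $x_\mu=*$.
\end{proof}

\begin{lemma}\label{l:chart}
There are charts $\pi_0\subseteq\pi_1\subseteq\cdots$ on $V_0\subseteq V_1\subseteq\cdots$. Hence $G_\infty$ is $\Gamma(\mch_\infty)$ with some vertices duplicated.
\end{lemma}

\begin{proof}
Start with the identity. Given a chart $\pi$ on $V_n$, extend it by $\pi(b)=q_{\mu_b}$ for $b\in V_{n+1}\setminus V_n$.

\emph{Edges.} Claim \ref{c:rigid} handles edges between new and old vertices. Let $b,b'$ be new, possibly equal. By \eqref{e:star} and \eqref{e:rigid}, and since $5\eps<1$, some $a$ in the support of $\mu_b$ satisfies the first and third equalities in
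\[ E(b,b')=E(a,b')=\gamma(\pi(a),\pi(b'))=\gamma(\pi(b),\pi(b')). \]
The second is the case already handled.

\emph{Surjectivity.} Let $x\in X^*$, and let $f$ be the majority of an $\eps$-good measure $\rho$ on $\mch_n$. For each $h$ in its support, put weight $\rho(h)$ on a vertex of $V_n$ mapped to $(x,h)$. Call the resulting measure $\mu$. By the definition of $\gamma$, for every pair $q$,
\[ \mu\{a:\gamma(\pi(a),q)\ne\gamma((x,f),q)\}\le\eps. \]
Taking $q=\pi(v)$ for $v\in V_n$ shows that $\mu$ is $\eps$-good. If $\nu$ is any $\eps$-good measure of $G_n$, then $\trv(\nu,a)=\gamma(\pi(a),q_\nu)$, so taking $q=q_\nu$ shows that $\mu$ is $\eps$-excellent. Therefore some $b\in V_{n+1}$ has the same adjacency to $V_0$ as $(x,f)$. By Remark \ref{r:separate}, $\pi(b)=(x,f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:graphs}]
Part (1) is Claim \ref{c:Gstable}. Duplicating vertices does not change VC dimension, so by Lemma \ref{l:chart} it suffices to prove (2) and (3) for $\Gamma(\mch_\infty)$.

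For each vertex $j$ of $F$, Theorem \ref{t:classes} gives $f_j\in\mch_\infty$ whose restriction to $\N$ is the neighborhood of $j$. The map $j\mapsto(j,f_j)$ is an induced embedding.

The adjacency of $(x,f)$ to $n$ given pairs depends only on the trace of $f$ on their first coordinates and the pattern of $x$ in their second coordinates. So if these pairs are shattered,
\[ 2^n\le\Phi(n,\vc(\mch_\infty))\,\big(\Phi(n,\vc^*(\mch_\infty))+1\big). \]
By symmetry of the edge relation, $\vc(\mcc)$ and $\vc^*(\mcc)$ are both at most $\vc(F)+1$. Theorem \ref{t:classes}(3) and Fact \ref{f:sauer} now give $n=O(\vc(F)+k)$.
\end{proof}

\section{Conclusions}

We first record the smallest instance of universality. It occurs as soon as $\eps$ exceeds $1/(\vc(\mch)+1)$, which is also where the example of infinite VC dimension in \cite{MMM} begins.

\begin{concl}[Order without independence]
Let $d\ge6$ and $1/(d+1)<\eps\le1/d$. There is a class $\mch$ with $\vc(\mch)=d$ and $\ldim(\mch)\le2d$ such that
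\[ \ldim(\mch_\infty(\eps))=\infty,\qquad\vc(\mch_\infty(\eps))=O(d). \]
Moreover $\mch_n\ne\mch_{n+1}$ for every $n$.
\end{concl}

\begin{proof}
Apply Theorem \ref{t:classes} to the finite initial segments of $\N$, which have VC dimension $1$ and infinite Littlestone dimension. Here $k=d$, and $\mch$ shatters any $k$ points on one path. A majority of sets of size at most $m$ has size at most $m/(1-\eps)$. So each $\mch_n$ consists of sets of bounded size and is Littlestone, and the sequence cannot stabilize.
\end{proof}

\begin{concl}[Universality]\label{c:universal}
Let $0<\eps\le1/6$ and $d\ge1$. There are a class $\mch$ and a graph $G$, each of Littlestone dimension $O(1/\eps)$, whose saturations have VC dimension $O(d+1/\eps)$ and satisfy:
\begin{enumerate}
\item Every class of VC dimension at most $d$ on a finite domain is isomorphic to a piece of $\mch_\infty(\eps)$.
\item Every finite graph of VC dimension at most $d$ is isomorphic to an induced subgraph of $G_\infty(\eps)$.
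\end{enumerate}
\end{concl}

\begin{proof}
Apply Theorems \ref{t:classes} and \ref{t:graphs} to the disjoint union of the countably many isomorphism types. This union has VC dimension at most $d+1$. Indeed, a nonempty shattered set lies in one summand, and after requiring one of its points to be labeled $1$, the rest is shattered within that summand.
\end{proof}

\begin{concl}[The transition for graphs]
There are absolute constants $c,C>0$ such that the following holds for $0<\eps\le1/6$ and $d\ge1$.
\begin{enumerate}
\item If $\eps\le c/d$, every stable graph of VC dimension at most $d$ has a stable saturation.
\item If $\eps\ge C/d$, some stable graph of VC dimension at most $d$ has an unstable saturation of finite VC dimension. Another has a saturation containing every finite graph as an induced subgraph.
\end{enumerate}
\end{concl}

\begin{proof}
Part (1) is Theorem \ref{t:stable}. For (2), apply Theorem \ref{t:graphs} to the disjoint union of all finite bipartite half graphs, and to the disjoint union of all finite graphs. In both cases $\vc(G)\le\ldim(G)\le C/\eps\le d$.
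\end{proof}

\begin{rmk}
It is also asked in \cite{MMM} which other complexity measures survive saturation. Conclusion \ref{c:universal} limits the possible answers. Suppose a measure of complexity is monotone under taking pieces, and is finite on every saturation of a Littlestone class whenever that saturation has finite VC dimension. Then on finite classes it is already bounded by a function of VC dimension.

Linear bounds transfer in the same way. The sample compression conjecture \cite{FW} for finite classes follows from its special case for $\frac16$-saturations of families of sets of size at most $12$. By the lower bound of Hanneke and Shaeiri \cite{HS}, such a saturation can have finite pieces whose recursive teaching dimension is quadratic in its VC dimension.
\end{rmk}

\section{Open questions}

The constant in Theorem \ref{t:stable} comes from the $\eps$-net theorem, and the proof gives no information at the smallest scale that \cite{MMM} suggests.

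\begin{qst}
If $G$ is stable of VC dimension $d$ and $\eps<\min(1/4,\,1/(d+1))$, must $G_\infty(\eps)$ be stable?
\end{qst}

\begin{qst}
Can the factor $8$ in Theorem \ref{t:stable}$(2)$ be replaced by a quantity tending to $1$ as $\eps d\to0$?
\end{qst}

Our markers rely on descent preserving five points at a time. For $\eps$ near $1/2$ it preserves only two.

\begin{qst}
Does Conclusion \ref{c:universal}$(1)$ hold for every $\eps<1/2$?
\end{qst}

\end{document}
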